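# Geons Admit Every Pattern of Identity and Every Projective Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract**

In quantum gravity with frozen topology, the statistics of topological geons is a possibly projective representation of an "unbroken" subgroup of the permutations of identical primes. Sorkin and Surya found sectors in which this subgroup is cyclic, and asked whether properly projective statistics can occur. We determine all the possibilities. For any three or more orientable irreducible primes, *every* subgroup of the permutations occurs with *every* projective multiplier, in infinitely many finite dimensional sectors. The same holds for unlinked rings in $\mathbb R^3$. For each number $N\ge4$ of $\mathbb RP^3$ geons we also write down sectors with spinorial exchange statistics in closed form. For $N=4$ these realize the tetrahedral statistics proposed by Sorkin and Surya, with the slides acting in dimension 16. The two dimensional realization they suggested is impossible.

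---

This paper answers two questions about identical geons: which groups of permutations can express their indistinguishability, and which projective representations of those groups can express their statistics?

Both questions come from Sorkin and Surya [1,2]. They classified the sectors in which the slides act trivially, where only Bose, Fermi and parastatistics occur. With abelian representations of the slides of $\mathbb RP^3$ geons they found cyclic statistics, and they thought it plausible that any finite group could appear, given enough primes. They also raised the possibility of projective statistics, without an example. The review [3] and the extension of cyclic statistics to rings [4] still list it as a possibility, and I know of no later example.

The answers turn out to be as permissive as they could be:

- Every subgroup of the permutations of identical primes is the unbroken subgroup of some sector. No extra geons are needed, and it does not matter which irreducible primes are present.
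- Every multiplier of that subgroup occurs, and with it every irreducible projective representation.

For $\mathbb RP^3$ geons we will find in addition:

- explicit sectors with spinorial statistics for every $N\ge4$;
- no projective statistics, for any $N$, from two dimensional representations of the slides.

Projective permutation statistics was proposed for point particles by Wilczek [5], and Read [6] showed that it conflicts with locality. A related structure appears for certain defects in [7]. Here the full mapping class group is always represented *linearly*, so disjoint exchanges commute and Read's objection does not apply. As in [1], spacetime is assumed throughout to have the form $\mathbb R\times M$.

### *[ Primes and the homeotopy group ]*

Let
$$M=\mathbb R^3\,\#\,P_1\,\#\cdots\#\,P_N,\qquad N\ge3,$$
where the $P_i$ are closed, orientable, irreducible primes other than $S^3$. The quantum sectors correspond to the unitary irreducible representations (UIR's) of the mapping class group $G$. All our representations will be finite dimensional. We take from [2] the decomposition
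$$G=(\text{slides})\rtimes(\text{internals})\rtimes(\text{perms}),\tag{1}$$
with normal subgroups on the left, together with the action of $G$ on $\pi_1(M)=\pi_1(P_1)*\cdots*\pi_1(P_N)$:

- The slides are generated by elements $s_{ij}(g)$, with $i\ne j$ and $g\in\pi_1(P_j)$. Such an element conjugates the $i$th factor by $g$ and fixes the other factors.
- An internal diffeomorphism acts by an automorphism of its own factor.
- The group (perms) permutes the factors belonging to identical primes. It is $S_N$ when all the primes are alike.

We need one more topological fact. By geometrization and a theorem of Hempel, each $\pi_1(P_i)$ is nontrivial and residually finite [8]. Being finitely generated, it therefore has a nontrivial finite quotient $A_i$ by a characteristic subgroup. We fix these quotients, making the same choice for identical primes.

### *[ Little groups and multipliers ]*

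Let $\Gamma$ be a UIR of the normal subgroup $\mathcal N$ of a semidirect product $\mathcal N\rtimes\mathcal K$. Its *little group* $K_0$ consists of the $k\in\mathcal K$ for which there is a unitary $U_k$ with
$$U_k\Gamma(g)U_k^{-1}=\Gamma(kgk^{-1})\qquad(g\in\mathcal N).$$
By Schur's lemma,
$$U_kU_l=\sigma(k,l)^{-1}U_{kl}$$
for a 2-cocycle $\sigma$. Its class in $H^2(K_0,U(1))$ is the *multiplier* of $\Gamma$.

The UIR's of $\mathcal N\rtimes\mathcal K$ lying over $\Gamma$ are obtained as follows [2,9]. Choose an irreducible $T$ with $T(k)T(l)=\sigma(k,l)T(kl)$, and induce the representation $gk\mapsto\Gamma(g)U_k\otimes T(k)$ from $\mathcal N\rtimes K_0$. When $\mathcal K=(\text{perms})$, the group $K_0$ is the pattern of identity of the geons and $T$ is their statistics.

Our main result is the following.

**Theorem 1.** *Let $K$ be any subgroup of* (perms) *and $\sigma$ any class in $H^2(K,U(1))$. There are infinitely many inequivalent UIR's $\Gamma$ of* (slides) $\rtimes$ (internals) *with little group exactly $K$ and multiplier $\sigma$. They can be chosen to have finite image and to be irreducible already on the slides.*

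The proof has two steps. First we find a subgroup $H$ of finite index that projects onto $K$ and on which $\sigma$ becomes trivial. Then we find a representation of a normal subgroup of the slides whose symmetry group is exactly $H$. The desired $\Gamma$ is induced from these data. Working with finite quotients of a free group on which $G$ acts is a device familiar from the congruence subgroup problem [10].

### *[ Reduction to a free product of finite groups ]*

The group $G$ acts on
$$F=A_1*\cdots*A_N .$$
Let $\bar G$, $\mathcal S$ and $Q$ be the images in $\mathrm{Aut}(F)$ of $G$, of the slides, and of the "particle group" (internals) $\rtimes$ (perms). Call the nonidentity elements of the $A_i$ *letters*. Since $Q$ permutes the letters, it is finite.

Let $C$ be the kernel of $F\to A_1\times\cdots\times A_N$. On $F/C$ the group $\mathcal S$ acts trivially and $Q$ acts faithfully. Hence
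$$\bar G=\mathcal S\rtimes Q,$$
and $\mathcal S$ is precisely the subgroup acting trivially on $F/C$. Write $p:\bar G\to Q$ for the projection.

Let $\mathrm{ad}(f)$ denote conjugation by $f\in F$. The map ad is injective because $F$ has trivial center. We claim that
$$\mathrm{ad}(C)\subseteq\mathcal S.\tag{2}$$
For $a\in A_j$, $\mathrm{ad}(a)$ is the product of the slides $s_{ij}(a)$, $i\neq j$, with an inner automorphism of the factor $A_j$. Automorphisms of the factors normalize $\mathcal S$. Thus any $\mathrm{ad}(f)$ equals $s\iota$, with $s\in\mathcal S$ and $\iota$ preserving each factor. If $f\in C$, then $\iota$ acts trivially on $F/C$, so $\iota=1$.

The group $F$ acts on its Bass–Serre tree [11], freely on the edges and without inversions. The vertex stabilizers are trivial or conjugate to the $A_i$, so $C$ acts freely. Since
$$\chi(F)=\sum_i|A_i|^{-1}-(N-1)<0,$$
every subgroup of finite index in $C$ is free of finite rank at least 2.

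Call $R\subseteq C$ *admissible* if it is characteristic and of finite index in $F$. Every subgroup of finite index in $F$ contains an admissible one, because $F$ is finitely generated. For admissible $R$, the group $\mathrm{ad}(R)$ is normal in $\bar G$. Put
$$V_R=H_1(R;\mathbb Z_3),\qquad L_R=\{\alpha\in\bar G:\ \alpha\text{ acts trivially on }V_R\}.$$
Then $L_R$ is normal and of finite index in $\bar G$, and it contains $\mathrm{ad}(R)$.

**Lemma 1.** *(i) For $f\in F$, $\mathrm{ad}(f)$ acts trivially on $V_R$ only if $f\in R$. (ii) $L_R\subseteq\mathcal S$.*

*Proof.* (i) The quotient of the tree by $R$ is a finite connected graph with fundamental group $R$. An element $f\notin R$ acts on this graph without fixing an edge. By the Hopf trace formula, its trace on $H_1(R;\mathbb Z)$ is one minus the number of fixed vertices, which is less than the rank of $R$. So $f$ acts by an integer matrix of finite order other than the identity. By Minkowski's lemma, such a matrix is not the identity modulo 3.

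(ii) If $\alpha\in L_R$, then $\mathrm{ad}(\alpha(f))=\alpha\,\mathrm{ad}(f)\,\alpha^{-1}$ acts on $V_R$ as $\mathrm{ad}(f)$ does. By (i), $f^{-1}\alpha(f)\in R\subseteq C$ for every $f$. Thus $\alpha$ acts trivially on $F/C$. ∎

Theorem 1 will follow from a statement that allows the internal symmetry to be broken as well.

**Theorem 2.** *For every subgroup $K\subseteq Q$ and every $\sigma\in H^2(K,U(1))$, the group $\mathcal S$ has infinitely many inequivalent UIR's with finite image, little group $K$ and multiplier $\sigma$.*

In the next three sections we fix such a pair. We represent $\sigma$ by a normalized cocycle with values in the group $\mu$ of $|K|$th roots of unity, as is always possible.

### *[ Trivializing the multiplier ]*

**Lemma 2.** *There exist an admissible $R$, a group $H$ with $L_R\subseteq H\subseteq\bar G$ and $p(H)=K$, and a function $\lambda:H\to\mu$ equal to 1 on $L_R$, such that*
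$$\lambda(h)\lambda(h')=\sigma(ph,ph')^{-1}\lambda(hh').\tag{3}$$

*Proof.* We first find a free subgroup of $C$ with a basis that $K$ permutes regularly. Choose a reduced word $c$ that ends in $A_3$ and contains every letter somewhere before its last position. Choose letters $a_1\in A_1$ and $a_2\in A_2$, and set
$$t=a_1a_2a_1^{-1}a_2^{-1},\qquad w=c\,t\,c^{-1}\in C.$$
For $k\ne l$ in $K$, the reduced words $k(c)$ and $l(c)$ have equal length and differ before their last position. Hence $k(c)^{-1}l(c)$ reduces to a nonempty word that begins in $k(A_3)$ and ends in $l(A_3)$. It follows that in a product
$$k_1(w)^{n_1}k_2(w)^{n_2}\cdots,\qquad k_i\ne k_{i+1},\quad n_i\ne0,$$
none of the blocks $k_i(t)^{n_i}$ suffers any cancellation. The elements $k(w)$ therefore freely generate a $K$-invariant subgroup $E\subseteq C$.

Let $B$ be the group of functions $K\to\mu$, with $K$ acting by $(k\cdot b)(x)=b(k^{-1}x)$. Fix a generator of $\mu$. Send $k(w)$ to the function equal to this generator at $k$ and to 1 elsewhere. This defines a $K$-equivariant surjection $E\to B$, whose kernel we call $E_0$. By (2), we obtain a surjection
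$$\theta:\ \mathrm{ad}(E)\rtimes K\longrightarrow B\rtimes K$$
defined on a subgroup of $\bar G$.

Next we enlarge the domain of $\theta$ to a subgroup of finite index. M. Hall's theorem [12] says that a finitely generated subgroup of a free group is an intersection of subgroups of finite index. Apply it to $E_0\subseteq C$. Since $E/E_0$ is finite, some subgroup of finite index in $C$ meets $E$ exactly in $E_0$. Choose an admissible $R$ inside that subgroup.

If $\mathrm{ad}(e)k\in L_R$, Lemma 1 gives $k=1$ and $e\in R\cap E\subseteq E_0$. Consequently $\theta$ extends to a homomorphism on $L_R\,\mathrm{ad}(E)\,K$ that is trivial on $L_R$. Its $K$-component is $p$.

Finally we use the Kaloujnine–Krasner embedding of an extension in a wreath product [13]. Define $b_k\in B$ by $b_k(x)=\sigma(x^{-1},k)$. The cocycle identity reads
$$b_k\,(k\cdot b_l)=\sigma(k,l)\,b_{kl}.$$
So the pairs $(zb_k,k)$, with $z\in\mu$ a constant function, form a subgroup of $B\rtimes K$. Let $H$ be its preimage under $\theta$, and define $\lambda$ by
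$$\theta(h)=(\lambda(h)\,b_{ph},\ ph).$$
Then $p(H)=K$ because $\theta$ is onto, and (3) is the multiplication law of the subgroup. ∎

### *[ Breaking the symmetry down to $H$ ]*

We now need a representation that remembers $H$ exactly. The first step is to find a simple quotient with very little symmetry. (The theorem of Bryant and Kovács [14] on $p$-groups is similar in spirit, but we do not use it.) Write $\mathrm{Alt}_n$ for the alternating group.

**Lemma 3.** *Let $R$ be admissible. There is an admissible $R'\subseteq R$ such that, for every large $n$, some normal subgroup $J$ of $R'$ satisfies*
$$R'/J\simeq\mathrm{Alt}_n,\qquad\{\alpha\in\bar G:\alpha(J)=J\}\subseteq L_R .$$

*Proof.* Let $y_1,\dots,y_r$ be a free basis of $R$, with indices read modulo $r$. Choose distinct primes $q_1,\dots,q_r\equiv1\pmod3$, and let $\Delta_j=\mathbb Z_{q_j}\rtimes\mathbb Z_3$ be the nonabelian group of order $3q_j$. Map $R$ onto $\Delta_j$ by sending $y_j$ to an element of order 3, $y_{j+1}$ to an element of order $q_j$, and the other generators to 1.

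The combined map $R\to\Delta=\prod_j\Delta_j$ is onto, because the order of its image is divisible by $3^r$ and by every $q_j$. Let $W$ be its kernel. The abelianization of $\Delta$ is $\mathbb Z_3^r=V_R$.

Any automorphism $\beta$ of $\Delta$ preserves each normal Sylow subgroup $\mathbb Z_{q_j}$. Since $\mathrm{Aut}(\mathbb Z_{q_j})$ is abelian, elements $\delta$ and $\beta(\delta)$ of $\Delta$ act on $\mathbb Z_{q_j}$ in the same way by conjugation. These $r$ actions determine the class of $\delta$ in $V_R$, so $\beta$ is trivial on $V_R$. Therefore, for $\alpha\in\bar G$,
$$\alpha(W)=W\quad\Longrightarrow\quad\alpha\in L_R.\tag{4}$$

The group $W$ is free of rank $d=1+|\Delta|(r-1)>5$. There are finitely many groups $W^+$ with $W\subsetneq W^+\subseteq R$, and by Schreier's formula each has rank at most $(d+1)/2$. So the number of homomorphisms $W\to S_n$ that extend to some $W^+$ is at most a constant times $(n!)^{(d+1)/2}$. On the other hand, $\mathrm{Alt}_n$ is generated by two elements, so there are at least $(n!/2)^{d-2}$ surjections $W\to\mathrm{Alt}_n$. Since $d-2>(d+1)/2$, for large $n$ some surjection $\xi:W\to\mathrm{Alt}_n$ has no extension $W^+\to S_n$.

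Fix an admissible $R'\subseteq W$, and take $n\ge7$ so large that also $n!/2>[W:R']$. Then $\xi(R')$ is a nontrivial normal subgroup of $\mathrm{Alt}_n$, hence all of it. Put $J=R'\cap\ker\xi$.

The normalizer of $J$ in $R$ contains $W$. It acts by conjugation on $R'/J$, which gives a homomorphism to $\mathrm{Aut}(\mathrm{Alt}_n)=S_n$ extending $\xi$. By the choice of $\xi$, this normalizer equals $W$. Any $\alpha\in\bar G$ preserving $J$ thus preserves $W$, and (4) applies. ∎

For a representation $\rho_0$ of $R'$ and $\alpha\in\bar G$, write $\rho_0^\alpha=\rho_0\circ\alpha^{-1}$.

**Lemma 4.** *Let $L_R\subseteq H\subseteq\bar G$, and take $R'$ and $n$ as in Lemma 3. Then $H$ has a unitary representation $\rho$, with finite image and dimension at least $n-1$, such that $\rho_0=\rho\circ\mathrm{ad}|_{R'}$ is irreducible and*
$$\rho_0^\alpha\simeq\rho_0\iff\alpha\in H.\tag{5}$$

*Proof.* The subgroup $J$ has finite index in $F$, so its $H$-orbit $J_1,\dots,J_\ell$ is finite. Let $J_*$ be the intersection of the $J_a$. These are distinct normal subgroups of $R'$ with nonabelian simple quotients. By a standard lemma of P. Hall [15],
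$$R'/J_*\simeq(\mathrm{Alt}_n)^\ell,$$
and the $J_a$ are the only maximal normal subgroups of $R'$ containing $J_*$.

The action of $H$ on this quotient is a homomorphism
$$H\to\mathrm{Aut}\big((\mathrm{Alt}_n)^\ell\big)=(S_n)^\ell\rtimes S_\ell .$$
The group on the right acts on $(\mathbb C^{n-1})^{\otimes\ell}$, with each $S_n$ acting in its standard representation and $S_\ell$ permuting the factors. Let $\rho$ be the resulting representation of $H$. Then $\rho_0$ is the outer tensor product of $\ell$ faithful irreducible representations of $\mathrm{Alt}_n$. It is therefore irreducible, with kernel $J_*$.

If $\alpha\in H$, then $\rho(\alpha)$ provides the equivalence in (5). Conversely, if $\rho_0^\alpha\simeq\rho_0$, then $\alpha$ preserves $J_*$ and so permutes the $J_a$. Thus $\alpha(J)=h(J)$ for some $h\in H$. Lemma 3 gives $h^{-1}\alpha\in L_R\subseteq H$. ∎

### *[ The sectors with prescribed statistics ]*

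*Proof of Theorem 2.* Take $R,H,\lambda$ from Lemma 2 and $R',\rho$ from Lemma 4. Give $\mu\times(\mathcal S\rtimes K)$ the group law
$$(z,g)(z',g')=\big(zz'\sigma(pg,pg')^{-1},\,gg'\big).$$
By (3), the map $(z,h)\mapsto z\lambda(h)\rho(h)$ is an ordinary representation of the finite-index subgroup $\mu\times H$. Induce it to the whole group, and let $\hat\Gamma(g)$ be the operator representing $(1,g)$. The central element $(z,1)$ acts as the scalar $z$, so
$$\hat\Gamma(g)\hat\Gamma(g')=\sigma(pg,pg')^{-1}\,\hat\Gamma(gg').\tag{6}$$
The restriction $\Gamma=\hat\Gamma|_{\mathcal S}$ is thus an ordinary unitary representation. Because $p(H)=K$,
$$\Gamma=\mathrm{Ind}_{H\cap\mathcal S}^{\mathcal S}(\lambda\rho),$$
which is finite dimensional and has finite image.

On the normal subgroup $\mathrm{ad}(R')$, where $\lambda=1$, this representation decomposes as
$$\bigoplus_{s\in\mathcal S/(H\cap\mathcal S)}\rho_0^{\,s}.\tag{7}$$
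By (5), the summands are irreducible and pairwise inequivalent. Any invariant subspace is therefore a sum of some of them. Since $\mathcal S$ permutes them transitively, $\Gamma$ is irreducible.

Equation (6), with $U_k=\hat\Gamma(k)$, shows that $K$ lies in the little group and that the multiplier on $K$ is $\sigma$. Conversely, suppose that $q\in Q$ preserves the class of $\Gamma$. Then $\rho_0^{\,q}$ occurs in (7), so $s^{-1}q\in H$ for some $s\in\mathcal S$. Applying $p$ gives $q\in K$.

Finally, $\dim\Gamma\ge n-1$ with $n$ arbitrarily large, so we obtain infinitely many inequivalent $\Gamma$. ∎

*Proof of Theorem 1.* The permutation of the factors of $F$ defines a surjection $Q\to(\text{perms})$. Let $K'\subseteq Q$ be the preimage of $K$, and pull a normalized cocycle for $\sigma$ back to $K'$. Apply the construction above to this pair, and pull $\hat\Gamma$ back to (slides) $\rtimes$ (internals) $\rtimes\,K$.

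The cocycle in (6) now depends only on the underlying permutations. So $\hat\Gamma$ restricts to an ordinary representation $\Gamma$ of (slides) $\rtimes$ (internals), irreducible on the slides. Its little group contains $K$, with multiplier $\sigma$. A permutation preserving the class of $\Gamma$ also preserves the class of its restriction to the slides. It therefore maps into $K'$, and so belongs to $K$. ∎

Two further consequences follow at once.

*Spherical primes.* If every $\pi_1(P_i)$ is finite, we may take $A_i=\pi_1(P_i)$. Let $Z$ be the subgroup of the particle group that acts trivially on $\pi_1(M)$. Then a subgroup $K_0$ of the particle group and a class $\sigma$ arise from a UIR of the slides *if and only if* $Z\subseteq K_0$ and $\sigma$ is pulled back from $K_0/Z$.

Sufficiency is Theorem 2. For necessity, the slides form a normal subgroup acting faithfully on $\pi_1(M)$ [2], so $Z$ commutes with them. Hence $Z\subseteq K_0$, and $U_z$ is a scalar for each $z\in Z$.

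*Rings.* The motion group of $N$ unknotted, unlinked rings in $\mathbb R^3$ has the form (1), with flips as the internal motions. It acts on $\mathbb Z*\cdots*\mathbb Z$ in the manner assumed above [4,16]. Taking $A_i=\mathbb Z_2$, we obtain Theorem 1 for $N\ge3$ rings.

### *[ Two dimensional representations for $\mathbb RP^3$'s ]*

The representations just constructed are very large, so it is natural to look for small ones. Let all the primes be $\mathbb RP^3$. The internal group is then trivial. The slide group is generated by involutions $s_{ij}$, with the defining relations [2]
$$[s_{ij},s_{kl}]=[s_{ij},s_{kj}]=[s_{ik}s_{jk},\,s_{ij}]=1,\tag{8}$$
where distinct symbols denote distinct labels. A permutation $\tau$ takes $s_{ij}$ to $s_{\tau i\,\tau j}$.

Sorkin and Surya [1] suggested seeking a two dimensional $\Gamma$ for $N=4$, with $K_0=\mathrm{Alt}_4$ and the spin-½ multiplier of the tetrahedral group. No such representation exists.

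**Theorem 3.** *For any number of $\mathbb RP^3$ geons, every two dimensional UIR of the slides has trivial multiplier.*

*Proof.* Each $\Gamma(s_{ij})$ is either $\pm1$ or has an *axis*, by which we mean its pair of eigenlines. Two nonscalar involutions commute exactly when their axes agree, and they are then equal up to sign.

Let $Y_j$ be the set of $i$ for which $\Gamma(s_{ij})$ is nonscalar. By the second relation in (8), the $\Gamma(s_{ij})$ with $i\in Y_j$ share one axis, which we call the axis of $j$. By irreducibility, some two labels $j,k$ have different axes. For any such pair, the first and third relations give the following.

- (a) If $i\in Y_j\setminus\{k\}$ and $i'\in Y_k\setminus\{j\}$, then $i=i'$.
- (b) If $i\in Y_k\setminus\{j\}$, then $i\in Y_j\iff k\in Y_j$. Indeed, $\Gamma(s_{ij}s_{kj})$ commutes with $\Gamma(s_{ik})$, so it cannot have the axis of $j$ and must be scalar.
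- (c) If $i\in Y_j\setminus\{k\}$, then $i\in Y_k\iff j\in Y_k$, by symmetry.

Suppose that $k\notin Y_j$, and pick $i\in Y_j$. By (b), $i\notin Y_k$. By (c), $j\notin Y_k$. But then (a) forces the nonempty set $Y_k$ to equal $\{i\}$, a contradiction. Hence $k\in Y_j$, and likewise $j\in Y_k$.

Now (b) and (c) give $Y_j\setminus\{k\}=Y_k\setminus\{j\}$, and by (a) this set has at most one element. Thus
$$Y:=Y_j\cup\{j\}=Y_k\cup\{k\}$$
has at most three elements. Any other label $m$ that has an axis differs in axis from $j$ or from $k$, so $Y_m\cup\{m\}=Y$ as well.

It follows that $Y$ is the set of all labels occurring in nonscalar slides, and so $K_0$ preserves it. If $\tau\in K_0$ fixes $Y$ pointwise, then $U_\tau$ commutes with every $\Gamma(s_{ij})$ and is scalar. The projective representation $U$ therefore factors through a subgroup of $S_3$. Every such subgroup has trivial $H^2(\,\cdot\,,U(1))$. ∎

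### *[ Four or more $\mathbb RP^3$'s ]*

In higher dimensions the proposed statistics does occur, and it belongs to an infinite family. We use Schur's results [17] that, for $N\ge4$,

- $H^2(S_N,U(1))=\mathbb Z_2$;
- $H^2(\mathrm{Alt}_N,U(1))$ is $\mathbb Z_2$ or $\mathbb Z_6$.

In each case we call the unique class of order two the *spin multiplier*. Lifting permutations to a Clifford algebra also goes back to Schur. What has to be found here is a compatible action of the slides.

**Theorem 4.** *Let $N\ge4$ and $D=N(N-1)/2$. Formula (9) below yields a UIR of the slides of $N$ $\mathbb RP^3$ geons with the spin multiplier and with*
$$K_0=S_N\quad(N\equiv1,2\bmod4),\qquad K_0=\mathrm{Alt}_N\quad(N\equiv0,3\bmod4).$$
*Its dimension is $2^{\lfloor D/2\rfloor}$ for odd $N$, and $2^{N/2+\lfloor(D-1)/2\rfloor}$ for even $N$.*

*Proof.* Use the label set $I=\{1,\dots,N\}$ if $N$ is odd, and $I=\{0,1,\dots,N\}$ if $N$ is even. Then $\nu=|I|$ is odd. Permutations of the geons fix the label 0.

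For each pair of distinct labels, introduce a Hermitian Clifford generator $\eta_{ab}=-\eta_{ba}$ with square 1. Generators belonging to different pairs anticommute. For distinct $i,j\in\{1,\dots,N\}$, set
$$x_{ij}=\zeta\;\epsilon_{ij\,k_1\cdots k_{\nu-2}}\;\eta_{ik_1}\eta_{ik_2}\cdots\eta_{ik_{\nu-2}}\qquad\text{(no sum)}.\tag{9}$$
Here the $k$'s list the remaining labels in any order, and $\epsilon$ is the alternating symbol. The constant $\zeta\in\{1,\sqrt{-1}\}$ is fixed by requiring $x_{ij}^2=1$.

*The relations.* Two monomials of odd degree commute if they share an odd number of generators, and anticommute otherwise. The element $x_{ij}$ shares:

- exactly $\eta_{ik}$ with $x_{kl}$, and also with $x_{kj}$;
- an even number, $\nu-3$, of generators with $x_{ik}$;
- no generator with $x_{jk}$.

So it commutes with $x_{kl}$, with $x_{kj}$ and with $x_{ik}x_{jk}$. These are the relations (8). Hence $s_{ij}\mapsto x_{ij}$ gives a UIR $\Gamma$ of the slides in each irreducible representation of the $*$-algebra $\mathcal A$ generated by the $x_{ij}$.

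*The algebra.* Let $\mathrm{Cl}_D$ be the Clifford algebra on the $\eta_{ab}$ with $a,b\ge1$. The products $x_{ij}x_{ik}\propto\eta_{ij}\eta_{ik}$ generate its even part. For odd $N$, each $x_{ij}$ is an odd monomial of $\mathrm{Cl}_D$. For even $N$, it is $\eta_{i0}$ times an even monomial. Thus
$$\mathcal A=\mathrm{Cl}_D\quad(N\text{ odd}),\qquad\mathcal A=\mathrm{Cl}_N\otimes\mathrm{Cl}_D^{\rm even}\quad(N\text{ even}),$$
where $\mathrm{Cl}_N$ is generated by the $\eta_{i0}$. This gives the stated dimensions.

For $N\equiv1,2\pmod4$, $\mathcal A$ is a full matrix algebra. For $N\equiv0,3\pmod 4$, it has two irreducible representations, distinguished by the value of the central element $\Omega=\prod_{1\le a<b\le N}\eta_{ab}$.

*The little group.* Define automorphisms by $\varphi_\tau(\eta_{ab})=\mathrm{sgn}(\tau)\,\eta_{\tau a\,\tau b}$. Since $\nu-2$ is odd, (9) gives
$$\varphi_\tau(x_{ij})=x_{\tau i\,\tau j}.$$
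When $\mathcal A$ is a full matrix algebra, every $\varphi_\tau$ is inner and $K_0=S_N$.

In the other cases, note that a transposition has determinant $(-1)^{N-1}$ on $\Lambda^2\mathbb R^N$. It therefore multiplies $\Omega$ by $(-1)^{D+N-1}$, which is $-1$ for $N\equiv0,3\pmod4$. Odd permutations then interchange the two representations, and $K_0=\mathrm{Alt}_N$.

*The multiplier.* For even $\tau$, $\varphi_\tau$ acts by a rotation on the real span of the $\eta_{ab}$ with $a,b\ge1$. When $N$ is even, it also rotates the span of the $\eta_{i0}$. Its lift $u_\tau$ to the spin group thus lies in $\mathcal A$ and can serve as $U_\tau$. The lifts multiply up to sign, so the multiplier on $\mathrm{Alt}_N$ has order at most two.

To see that it is nontrivial, restrict to the four-group generated by $\tau=(12)(34)$ and $\tau'=(13)(24)$. The space $\mathbb R^I$ contains each of its three nontrivial characters once, and the trivial character $\nu-3$ times. Hence $\Lambda^2\mathbb R^I$, the span of all the $\eta$'s, contains each nontrivial character $\nu-2$ times.

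Choose a joint orthonormal eigenbasis. Up to sign, $u_\tau$ is the product of the $2(\nu-2)$ basis vectors reversed by $\tau$, and similarly for $u_{\tau'}$. These two even monomials share $\nu-2$ factors, an odd number. Therefore
$$U_\tau U_{\tau'}=-U_{\tau'}U_\tau .$$
Since $\tau$ and $\tau'$ commute, no choice of phases can remove this sign. ∎

For four geons, (9) becomes
$$\Gamma(s_{ij})=\gamma_i\otimes\sqrt{-1}\,\eta_{ik}\eta_{il},\qquad(i,j,k,l)\text{ an even permutation of }(1,2,3,4).$$
The $\gamma_i$ are $4\times4$ Dirac matrices, one for each vertex of a tetrahedron. The six $\eta$'s belong to its oriented edges, and their bilinears act in a four dimensional half-spin representation.

This 16 dimensional $\Gamma$ has exactly the little group and multiplier proposed in [1]. Each of the three two dimensional spinor representations $T$ of the tetrahedral group then gives a sector of dimension $2\cdot16\cdot2=64$. With five geons, a 32 dimensional $\Gamma$ leaves all of $S_5$ unbroken, and every sector lying over it has spinorial statistics.

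I do not know whether 16 is the least dimension possible for four geons. Taking determinants of the $U_k$ shows that the order of the multiplier divides $\dim\Gamma$. Together with Theorem 3, this places the least dimension between 4 and 16.

We have not classified the UIR's of the slides, but we have found every type of statistics to which they can lead. With frozen topology and at least three irreducible primes:

- The mapping class group places no restriction on the pattern of identity among identical primes. By contrast, for $\mathbb RP^3$ geons an abelian $\Gamma$ gives only the symmetry group of a directed graph, which already excludes $\mathrm{Alt}_N$ for $N\ge4$.
- It places no restriction on the multiplier, and each type of statistics occurs in infinitely many sectors.

Any principle that selects Bose and Fermi statistics for geons must therefore come from outside this kinematics. The rules for topology change discussed in [3] are one candidate. They appear to allow only abelian representations, and so would exclude every projective sector found here.

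### References

[1] R.D. Sorkin and S. Surya, "Geon statistics and UIR's of the mapping class group", AIP Conf. Proc. **400** (1997) 505, hep-th/9704081.

[2] R.D. Sorkin and S. Surya, "An analysis of the representations of the mapping class group of a multi-geon three-manifold", Int. J. Mod. Phys. **A13** (1998) 3749, gr-qc/9605050.

[3] H.F. Dowker and R.D. Sorkin, "Spin and statistics in quantum gravity", gr-qc/0101042.

[4] S. Surya, "Cyclic statistics in three dimensions", hep-th/0308011.

[5] F. Wilczek, "Projective statistics and spinors in Hilbert space", hep-th/9806228.

[6] N. Read, "Nonabelian braid statistics versus projective permutation statistics", hep-th/0201240.

[7] M. Freedman, M.B. Hastings, C. Nayak, X.-L. Qi, K. Walker and Z. Wang, "Projective ribbon permutation statistics: a remnant of non-Abelian braiding in higher dimensions", arXiv:1005.0583.

[8] J. Hempel, "Residual finiteness for 3-manifolds", Ann. of Math. Studies **111** (1987) 379; M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups* (EMS, 2015).

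[9] A.H. Clifford, Ann. of Math. **38** (1937) 533; G.W. Mackey, Acta Math. **99** (1958) 265.

[10] K.-U. Bux, M. Ershov and A. Rapinchuk, "The congruence subgroup property for Aut $F_2$: a group-theoretic proof of Asada's theorem", arXiv:0909.0304.

[11] J.-P. Serre, *Trees* (Springer, 1980).

[12] M. Hall, "Coset representations in free groups", Trans. Amer. Math. Soc. **67** (1949) 421.

[13] M. Krasner and L. Kaloujnine, Acta Sci. Math. (Szeged) **14** (1951) 69.

[14] R.M. Bryant and L.G. Kovács, "Lie representations and groups of prime power order", J. London Math. Soc. (2) **17** (1978) 415.

[15] P. Hall, "The Eulerian functions of a group", Quart. J. Math. **7** (1936) 134.

[16] D.L. Goldsmith, "The theory of motion groups", Michigan Math. J. **28** (1981) 3.

[17] I. Schur, J. Reine Angew. Math. **139** (1911) 155.
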